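\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\begin{document}

\begin{center}
{\large\bf Absolute Higgs mass bounds in Triplet and Multi-Doublet Models}\\[0.2in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We derive one-loop Higgs mass bounds from precision electroweak data which make no use of $T$ and hold for arbitrary scalar mixing. With one real triplet and a stable potential, $S+U$ is never below its Standard Model value at the lightest Higgs mass, and the earlier limit of 2 TeV becomes 0.9 TeV. With $n_D$ doublets, $n_T$ real triplets and any singlets, the extra scalars can lower $S+U$ by at most $5(n_D-1+2n_T)/36\pi$, apart from small explicit terms. This constant is the best possible, and only a doubly charged scalar can remove the bound.
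\end{abstract}

\section{Introduction}

Precision electroweak (EW) measurements agree well with the Standard Model (SM) containing a Higgs boson of 125 GeV \cite{Gfitter}. What they imply for a larger Higgs sector is less clear, since the contributions of different scalars to the oblique parameters $S$, $T$ and $U$ \cite{PT} can cancel. Forshaw, Ross and White \cite{FRW} gave a simple example. In the triplet model (TM), which has one doublet and one real triplet, they showed that a positive shift in $T$ allowed the lightest Higgs boson to be as heavy as 2 TeV. They assumed that the neutral scalars do not mix. Other means of hiding a heavy Higgs boson are reviewed in \cite{PW}, among them the negative $S$ produced by split scalar multiplets \cite{GDR}.

Much is now known about the radiative corrections in the TM \cite{BH,CDJ,Aiko} and about its theoretical constraints \cite{FSW,CCS,Anatomy}. The oblique parameters have also been computed for an unmixed multiplet of any isospin \cite{LL} and for any number of doublets and singlets \cite{GLOO}. The work closest to ours is that of Albergaria and Lavoura \cite{AL} (see also \cite{DDL}). They showed how to define finite $S$ and $U$ when $\rho\neq1$, and gave $S$ for any number of triplets. These formulae depend on many masses and mixing angles, and to our knowledge it has not been determined how large a cancellation they permit.

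In this letter we answer that question. Our main tool is the ratio
\be
R=\frac{\sqrt2\,G_\mu\, m_W^2\,\sin^2\theta_{\rm eff}}{\pi\alpha},
\label{R}
\ee
which equals one at tree level in every Higgs sector and which measures $S+U$ independently of $T$ \cite{Marciano}. We shall write its one-loop correction as a sum, with positive weights, over the pairs of scalars which couple to the $W$. If no scalar with weak isospin is doubly charged, every term is bounded from below, and an absolute limit on the Higgs masses follows. In the TM the stability of the potential removes the cancellation altogether. Since the 125 GeV boson has been found, these results can also be read as lower limits on $R$ which test whole classes of models at once.

Section~\ref{model} sets up a general scalar sector and recalls the spectrum of the TM. In Section~\ref{oblique} we obtain the pair formula and derive the bounds, and in Section~\ref{data} we confront them with the data. We then conclude. The loop integrals and two elementary inequalities are treated in the Appendix.

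\section{The Model}
\label{model}

We allow any set of colourless scalar multiplets with integer charges $Q=T_3+Y$, and neglect their couplings to leptons. We collect them in a real vector, on which the generators act as imaginary antisymmetric matrices. Its vev $\chi_0$ satisfies $Q\chi_0=0$. With $T^\pm=T_1\pm iT_2$, the Goldstones are $G^+\propto T^+\chi_0$ and $G^0\propto T_3\chi_0$. Writing $a_W=|T^+\chi_0|^2$ and $a_Z=|T_3\chi_0|^2$, we have
\be
m_W^2=\tfrac12g^2a_W,\qquad m_Z^2=\frac{g^2a_Z}{c_W^2},\qquad
\rho\equiv\frac{m_W^2}{m_Z^2c_W^2}=\frac{a_W}{2a_Z}.
\ee

We use mass eigenstates of definite charge, the neutral ones being real. The coupling of the $W$ to states $i$ and $j$ with $Q_j=Q_i+1$ is measured by
\be
w_{ji}=|\langle j|T^+|i\rangle|^2\geq0 .
\ee
For a physical neutral state $w_{G^+i}=\kappa_i^2/2$, where $gm_W\kappa_i$ is its coupling to $W^+W^-$. The commutator $[T^+,T^-]=2T_3$ gives
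\be
\sum_i w_{ji}-\sum_k w_{kj}=2(T_3)_{jj},
\label{comm}
\ee
where the sums include Goldstones.

Odd powers of $T_3$ have zero expectation value in the real vector $\chi_0$. Using $T^-T^+=\vec T^{\,2}-T_3^2-T_3$ we therefore find $\chi_0^TT^-T^+T_3\chi_0=-a_Z$ and $\chi_0^TT^-T_3T^+\chi_0=a_W-a_Z$, so that
\be
w_{G^+G^0}=\frac1{2\rho},\qquad (T_3)_{G^+G^+}=1-\frac1{2\rho}.
\label{gold}
\ee
For $j=G^+$, eq.~(\ref{comm}) is then the familiar sum rule \cite{GHW}
\be
\frac12\sum_i\kappa_i^2-\sum_k w_{kG^+}=2-\frac{3}{2\rho}.
\label{sumrule}
\ee

The TM has a doublet $\Phi$, a real triplet $H$ and, in the notation of \cite{FRW}, the potential
\begin{align}
V={}&\mu_1^2\,\Phi^\dagger\Phi+\tfrac12\mu_2^2H^2+\lambda_1(\Phi^\dagger\Phi)^2+\tfrac14\lambda_2(H^2)^2\nonumber\\
&+\tfrac12\lambda_3\,\Phi^\dagger\Phi\,H^2+\lambda_4v\,H^i\,\Phi^\dagger\sigma^i\Phi .
\end{align}
The vevs are $v/\sqrt2$ and $vt_\beta/2$, giving $\rho=1/c_\beta^2$. There is one charged scalar, of mass $m_c^2=\lambda_4v^2/s_\beta c_\beta$. The neutral doublet and triplet fields mix to form $h^0=c_\gamma\phi^0+s_\gamma\eta^0$ and $k^0=-s_\gamma\phi^0+c_\gamma\eta^0$. We keep $\gamma$ arbitrary and choose it so that $m_h\leq m_k$. The weights are
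\begin{gather}
\kappa_h=c_\beta c_\gamma+2s_\beta s_\gamma,\qquad \kappa_k=2s_\beta c_\gamma-c_\beta s_\gamma,\qquad w_{cG^0}=\tfrac12s_\beta^2,\nonumber\\
w_{ch}=\tfrac12(2c_\beta s_\gamma-s_\beta c_\gamma)^2,\qquad w_{ck}=\tfrac12(2c_\beta c_\gamma+s_\beta s_\gamma)^2 .
\label{weights}
\end{gather}
A potential bounded from below has $\lambda_2\geq0$. The $\eta^0\eta^0$ entry of the mass matrix therefore obeys
\be
s_\gamma^2m_h^2+c_\gamma^2m_k^2=c_\beta^2m_c^2+\tfrac12\lambda_2v^2t_\beta^2\;\geq\;c_\beta^2m_c^2 .
\label{stab}
\ee
This is the only property of the potential that we shall need.

\section{Oblique Corrections}
\label{oblique}

From now on we assume that no charged scalar is lighter than $m_W$. Let $\Pi_{ab}(q^2)$ be the self-energies with the gauge couplings removed, in the conventions of \cite{PT}, and let $\Delta\Pi(q^2)=\Pi(q^2)-\Pi(0)$. The four quantities in eq.~(\ref{R}) involve the $W$ self-energy at $q^2=0$ and $m_W^2$, the $\gamma Z$ self-energy at $m_Z^2$ and the photon self-energy at zero. Combining them, the relative shift in $R$ is $\alpha S_W/4s_W^2$, where
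\be
S_W=16\pi\left[\frac{\Delta\Pi_{11}(m_W^2)}{m_W^2}
-\frac{\Pi_{3Q}(m_Z^2)-s_W^2\Pi_{QQ}(m_Z^2)}{m_Z^2}-s_W^2\Pi'_{QQ}(0)\right].
\label{SW}
\ee
For heavy new particles $S_W=S+U$. We shall keep the full momentum dependence, so that our statements about $S_W$ apply to $R$ for light scalars too.

All the loops can be expressed using
\be
\av{f}=6\int_0^1\!dx\,x(1-x)\int_0^1\!dy\,f,\qquad
D=xm_a^2+(1-x)m_b^2-yx(1-x)q^2 .
\ee
We define the symmetric function
\be
L_{ab}(q^2)=\begin{cases}\av{\ln D},& a,\,b\ \text{physical},\\
\av{\ln D-2m_a^2/D},& a\ \text{a Goldstone},\ b\ \text{physical},\end{cases}
\ee
where $G^\pm$ and $G^0$ are assigned the masses $m_W$ and $m_Z$. We also write $\ell_a=L_{aa}(m_Z^2)$ and $\delta_a=L_{aa}(0)-\ell_a\geq0$. The diagrams containing a physical scalar give (see Appendix)
\be
\frac{\Delta\Pi_{AB}(q^2)}{q^2}=\frac1{96\pi^2}{\sum_{a,b}}'(T_A)_{ab}(T_B)_{ba}\left[L_{ab}(q^2)-\Delta_\epsilon\right].
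\label{master}
\ee
Here $\Delta_\epsilon$ is the ultraviolet pole, and the prime excludes pairs of Goldstones.

For the SM, eq.~(\ref{master}) gives $S_W=F_W(m_h)$ and $S=F_Z(m_h)$, with
\be
F_V(m)=\frac{1}{12\pi}\left[\Lambda\!\left(\frac{m^2}{m_V^2}\right)-\Lambda\!\left(\frac{m_{ref}^2}{m_V^2}\right)\right].
\ee
The function $\Lambda(z)$ is $\av{\ln D-2/D}$ evaluated at $m_a^2=q^2=1$, $m_b^2=z$. It is increasing, and at large $z$
\be
\Lambda(z)=\ln z-\frac56-\frac{17}{4z}+O\!\left(\frac{\ln z}{z^2}\right).
\label{asym}
\ee
We take $m_{ref}=125$ GeV and put $L^{ref}_V=\ln m_V^2+\Lambda(m_{ref}^2/m_V^2)$.

Now insert eq.~(\ref{master}) into eq.~(\ref{SW}). By charge conjugation, the sum over $|(T_1)_{ab}|^2L_{ab}$ equals the sum of $w_{ji}L_{ij}$ over pairs with $Q_i\geq0$. The remaining terms are diagonal. They contribute to $6\pi S_W$ the amount
\be
-2\sum_jQ_j(T_3)_{jj}\,\ell_j-2s_W^2\sum_jQ_j^2\delta_j ,
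\ee
where $j$ runs over physical states of positive charge. We use eq.~(\ref{comm}) to distribute the first sum among the pairs.

The coefficient of the pole then reduces to the left-hand side of eq.~(\ref{sumrule}), and so depends only on $\rho$. Following \cite{AL}, we subtract the reference Higgs term with this coefficient and add it to the diagrams which contain no physical scalar. Those diagrams depend on the Higgs sector only through $m_W$ and $m_Z$. With the added term they reproduce the SM prediction up to a negligible $O(\alpha(\rho-1))$ correction, which is independent of the scalar masses and mixings. The result is
\be
S_W=\sum_i\kappa_i^2F_W(m_i)
+\frac1{6\pi}\sum_{(j,i)}w_{ji}\left[L_{ij}(m_W^2)-Q_j\ell_j+Q_i\ell_i\right]
-\frac{s_W^2}{3\pi}\sum_jQ_j^2\delta_j .
\label{pair}
\ee
The first sum is over physical neutral states. In the second, $j$ is physical with $Q_j\geq1$, $i$ may be a Goldstone, and $\ell_{G^+}$ stands for $L_W^{ref}$. Each bracket is separately finite because $Q_j-Q_i=1$. Equation~(\ref{pair}) holds for any multiplets, any mixing and any $\rho$.

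The role of the electric charge can be read off at once. If $i$ is much the heavier member of a physical pair, the bracket grows like $Q_j\ln(m_i^2/m_j^2)$ and is positive. If $j$ is much the heavier, it behaves as
\be
-Q_i\ln\frac{m_j^2}{m_i^2}-\frac56 ,
\label{limit}
\ee
which is bounded from below only when $Q_i=0$.

\subsection*{Doublets, real triplets and singlets}

Suppose that no scalar with weak isospin has charge two or more. The sector then consists of $n_D$ doublets with $Y=\frac12$, $n_T$ real triplets and any number of singlets. We define $s_\beta^2=1-1/\rho$ and
\be
N=n_D-1+2n_T .
\ee
Every pair has $Q_j=1$ and $Q_i=0$. The trace of $2T_3$ over the states of charge one is $n_D+2n_T$, and $G^0$ lies entirely in the doublets, so that $|T^+G^0|^2=\frac12$. Equations~(\ref{comm})--(\ref{sumrule}) then give
\be
\sum_i\kappa_i^2=1+3s_\beta^2,\qquad \sum_{(j,i)}w_{ji}=N-s_\beta^2,\qquad \sum_jw_{jG^0}=\tfrac12s_\beta^2 .
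\label{sums}
\ee

Whatever the neutral mass may be, $D\geq(1-x)\,m_j^2\,(1-xy\,m_W^2/m_j^2)$. We have $\av{\ln(1-x)}=-5/6$ and, for $0\leq r\leq1$,
\be
-\av{\ln(1-xyr)}=\sum_{n\geq1}\frac{6\,r^n}{n(n+1)(n+2)(n+3)}\leq\frac r3 .
\ee
Since $\ell_j\leq\ln m_j^2$, it follows that
\be
\av{\ln D}-\ell_j\;\geq\;-\frac56-\frac{m_W^2}{3m_j^2}.
\label{floor}
\ee
For $i=G^0$ there is the further term $-2m_Z^2\av{1/D}$. This exceeds $-3.5$ because $D\geq\frac34m_W^2$. Finally, $-\ln(1-t)\leq t/(1-t)$ and $\av{yx(1-x)}=1/10$ give $\delta_j\leq m_Z^2/6m_j^2$, and hence $2s_W^2\delta_j\leq m_W^2/10m_j^2$.

Inserting these estimates and eq.~(\ref{sums}) in eq.~(\ref{pair}), we arrive at our main result,
\be
\boxed{\;S_W\;\geq\;\sum_i\kappa_i^2F_W(m_i)-\frac{5N}{36\pi}-\varepsilon\;}
\label{main}
\ee
where
\be
\varepsilon=\frac1{6\pi}\Big(\frac N3+\frac1{10}\sum_jQ_j^2\Big)\frac{m_W^2}{m_+^2}+\frac{s_\beta^2}{10}
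\ee
and $m_+$ is the lightest charged mass. Nothing has been assumed about the potential, the neutral masses or the mixing matrices. The correction $\varepsilon$ is small: in the TM it is about $0.003$ for $m_+=300$ GeV.

The constant $5/36\pi$ cannot be reduced. Take one SM-like doublet and give no vev to the other multiplets. Let their charged members become heavy compared with their neutral members and with $m_W$. Every bracket in eq.~(\ref{pair}) tends to $-5/6$, so eq.~(\ref{main}) becomes an equality. For a doublet this spectrum is produced by the usual quartic coupling. For a triplet it arises if the neutral member mixes with a much heavier singlet $X$ through $XH^i\Phi^\dagger\sigma^i\Phi$.

The restriction on the charges cannot be dropped either. One extra doublet with $Y=\frac32$ forms a single pair with $w_{ji}=Q_i=1$, and by eq.~(\ref{limit}) it can make $S_W$ arbitrarily negative. We also stress that there is no analogue of eq.~(\ref{main}) for $S$ alone. An ordinary doublet with no vev gives $S\simeq\ln(m_0^2/m_+^2)/12\pi$, and it is $U$ which cancels this logarithm when $m_0\ll m_+$.

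\subsection*{The triplet model}

In the TM eq.~(\ref{stab}) allows us to do better. As in \cite{FRW} we evaluate the loops at $\beta=0$, but we leave $\gamma$ and the mass splitting free. This neglects terms of order $\beta\sin2\gamma$ and $\beta^2$ in the weights (\ref{weights}). Equation~(\ref{pair}) becomes
\begin{align}
S_W-F_W(m_h)={}&s_\gamma^2\left[F_W(m_k)-F_W(m_h)\right]+\frac1{3\pi}\left[s_\gamma^2d_h+c_\gamma^2d_k\right]\nonumber\\
&+\frac1{3\pi}\left[L_{cc}(m_W^2)-c_W^2L_{cc}(m_Z^2)-s_W^2L_{cc}(0)\right],
\label{TM}
\end{align}
where $d_n=L_{nc}(m_W^2)-L_{cc}(m_W^2)$. For $\gamma=0$ and a small splitting $\Delta m=m_k-m_c$ between heavy states, the right-hand side is $\Delta m/3\pi m_c$. This agrees with the $U$ found in \cite{FRW}.

The last bracket is non-negative, because $L_{cc}$ is concave in $q^2$ and $m_W^2=c_W^2m_Z^2$. The second can be negative when $\gamma\neq0$. However, in the Appendix we show that for $m_h\geq100$ GeV
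\be
s_\gamma^2d_h+c_\gamma^2d_k\geq-\frac{s_\gamma^2}{4}\,\mathcal L,\qquad
F_W(m_k)-F_W(m_h)\geq\frac{\mathcal L}{12\pi},
\label{two}
\ee
where
\be
\mathcal L=\ln\frac{m_k^2-m_W^2/4}{m_h^2-m_W^2/4}.
\ee
The two estimates cancel in eq.~(\ref{TM}), leaving
\be
\boxed{\;S_W\;\geq\;F_W(m_h)\;}
\label{TMbound}
\ee
Equality is reached for $\gamma=0$ and $m_k=m_c\gg m_W$. Thus no choice of the triplet parameters can make $R$ smaller than it is in the SM with the same lightest Higgs boson.

\subsection*{Any number of multiplets with zero hypercharge}

The bound (\ref{main}) weakens as triplets are added. A complementary one, which does not, follows from $S=-16\pi\Delta\Pi_{3Y}(m_Z^2)/m_Z^2$. Using $T_3=Q-Y$ in eq.~(\ref{master}),
\be
6\pi S={\sum_{a,b}}'|Y_{ab}|^2L_{ab}(m_Z^2)-\sum_a(QY)_{aa}\ell_a-\Big(\frac1\rho-\frac1{2\rho^2}\Big)L_Z^{ref}.
\ee
The second sum is over physical states of either sign of charge. The last coefficient follows from eq.~(\ref{gold}) and ${\rm Tr}\,T_3Y=0$, and agrees with \cite{AL}.

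For physical states heavier than $m_Z/2$, write $D=x(m_a^2-e)+(1-x)(m_b^2-e)$ with $e=yx(1-x)m_Z^2$. Concavity of the logarithm and the symmetry $x\leftrightarrow1-x$ give $L_{ab}(m_Z^2)\geq\frac12(\ell_a+\ell_b)$. Summing over $b$ by completeness, we obtain for any scalar sector
\be
6\pi S\geq-\sum_a(T_3Y)_{aa}\ell_a+\sum_{G,a}|Y_{Ga}|^2\left[2L_{Ga}(m_Z^2)-\ell_a\right]-\Big(\frac1\rho-\frac1{2\rho^2}\Big)L_Z^{ref}.
\label{Sgen}
\ee
The separation of the logarithms from a mixing term appears, at $q^2=0$, in \cite{AL}. What we use here is that the mixing term has a definite sign.

Now let there be one doublet, together with any number of multiplets having either $Y=0$ or no isospin. Only the doublet then contributes to $T_3Y$. Let $\phi_i$ and $u_j$ be the doublet components of the physical neutral and positively charged states, so that $\sum\phi_i^2=1$ and $\sum|u_j|^2=s_\beta^2$. We have $|Y_{G^0i}|^2=\phi_i^2/4$ and $|Y_{G^+j}|^2=c_\beta^2|u_j|^2/4$, and eq.~(\ref{Sgen}) reads
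\be
S\geq\sum_i\phi_i^2F_Z(m_i)-\frac1{12\pi}\sum_j|u_j|^2\Big\{2c_\beta^2\big[\ell_j-L_{G^+j}(m_Z^2)\big]+s_\beta^2\big[\ell_j-L_Z^{ref}\big]\Big\}.
\ee
In $L_{G^+j}$ we have $D\geq(1-m_Z^2/4m_W^2)\max\{(1-x)m_j^2,\,m_W^2\}$, so the first square bracket is below $4.2$. The second is below $\ln(m_j^2/m_Z^2)+1.25$. If $M$ is the largest charged mass, this gives
\be
S\;\geq\;\sum_i\phi_i^2F_Z(m_i)-\frac{s_\beta^2}{4}-\frac{s_\beta^4}{12\pi}\ln\frac{M^2}{m_Z^2},
\label{Sbound}
\ee
whatever the number and isospin of the extra multiplets.

\section{Comparison with Data}
\label{data}

We use the recent global fit of \cite{Gfitter}. It gives $S=0.03\pm0.10$ and $U=-0.03\pm0.09$ with correlation $-0.67$, and $S=0.01\pm0.07$ if $U=0$. When $S$, $T$ and $U$ are all free, the sum $S+U$ is essentially fixed by $m_W$ and $\sin^2\theta_{\rm eff}$. We therefore take it as the measured value of $S_W$:
\be
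S_W=0.00\pm0.08,\qquad S_W<0.13\quad\text{(95\% CL, one-sided)}.
\ee
From eq.~(\ref{asym}) and $\Lambda(m_{ref}^2/m_W^2)=-0.84$ we find $F_W=0.095$, $0.133$ and $0.17$ at $m=0.5$, 1 and 2 TeV. In this range $F_W(m)\simeq\ln(m/m_W)/6\pi$.

In the TM, eq.~(\ref{TMbound}) then gives
\be
m_h<0.9\ {\rm TeV}
\ee
for any neutral mixing, any mass splitting and any $T$. The change from the 2 TeV of \cite{FRW} reflects the newer data. What eq.~(\ref{TMbound}) adds is that the limit cannot be relaxed anywhere in the parameter space.

For the general sector, $\sum\kappa_i^2\geq1$, and eq.~(\ref{main}) with $\varepsilon$ neglected bounds the lightest Higgs boson that couples to the $W$:
\be
m_h\;<\;0.9\ {\rm TeV}\times e^{5N/6}.
\ee
Each extra doublet can raise the limit by at most a factor of $2.3$, and each real triplet by at most $5.3$. The same limit applies to the $\kappa_i^2$-weighted geometric mean of the neutral masses, to the accuracy of the logarithmic form of $F_W$. For one doublet and any number of $Y=0$ multiplets, eq.~(\ref{Sbound}) gives about 3 TeV with $U$ free and $0.8$ TeV with $U=0$. These last two numbers assume that the new states are heavy enough for the $S$, $T$, $U$ fit to apply.

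As in \cite{FRW}, all of these are one-loop limits from the data alone. They lie beyond the perturbative unitarity bound on the lightest Higgs mass \cite{LQT}, and higher orders will matter near the limits themselves.

The inequalities are more restrictive when the observed boson is taken as the lightest one coupling to the $W$, for then $F_W(m_i)\geq0$ for every state in the sum. The TM predicts $S_W\geq0$, and the general sector predicts
\be
S_W\geq-0.044\,N-\varepsilon .
\ee
At fixed $\sin^2\theta_{\rm eff}$, an extra doublet can thus lower $m_W$ by at most about 15 MeV, and a real triplet by at most about 30 MeV. A measured deficit in $R$ would exclude the TM. It would also set a lower limit on the number of multiplets in any scalar explanation without doubly charged states.

\section{Conclusions}

We have found the largest cancellation that doublets, real triplets and singlets can produce in the one-loop relation between $m_W$ and $\sin^2\theta_{\rm eff}$. It is fixed by the number of multiplets, so precision data bound the Higgs masses in every such model even when $T$ can be adjusted freely. A doubly charged scalar is needed to escape this conclusion. In the triplet model with a stable potential there is no cancellation at all, to leading order in $\beta$, and the lightest Higgs boson obeys the same limit from $R$ as it does in the SM.

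\section*{Appendix}

We first derive eq.~(\ref{master}). Let $B_{22}$ and $B_0$ be the usual two-point functions, and let $D_1$ be $D$ at $y=1$, so that
\be
B_{22}=\frac12\int_0^1dx\,D_1(\Delta_\epsilon+1-\ln D_1),\qquad B_0=\Delta_\epsilon-\int_0^1dx\,\ln D_1 .
\ee
Differentiating with respect to $q^2$ and integrating from $0$ to $q^2$ gives
\be
\frac{12\,\Delta B_{22}}{q^2}=\av{\ln D}-\Delta_\epsilon,\qquad \frac{6\,\Delta B_0}{q^2}=\av{1/D}.
\ee
Loops of two physical scalars contribute $\sum_{ab}(T_A)_{ab}(T_B)_{ba}B_{22}/8\pi^2$ to $\Pi_{AB}$.

The vertex joining the gauge field $A$, a massive gauge boson and a physical scalar $b$ comes from the scalar kinetic term. Without the coupling of $A$, its magnitude is $2m_G|(T_A)_{bG}|$, where $G$ is the Goldstone of the massive boson. In the unitary gauge the corresponding loop is
\be
\frac1{4\pi^2}\,{\rm Re}\left[(T_A)_{bG}(T_B)_{Gb}\right]\left(B_{22}-m_G^2B_0\right).
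\ee
In an $R_\xi$ gauge, the extra $B_{22}$ from the vector propagator cancels the Goldstone--scalar loop, so the result is the same. Tadpole and seagull diagrams do not depend on $q^2$. Adding the two types of loop gives eq.~(\ref{master}).

For $z<4$ the integral $\Lambda$ is the standard SM function (see e.g.\ \cite{FRW}),
\begin{align}
\Lambda(z)={}&-\frac{79}6+\frac{9z}2-z^2+\Big[9-3z+\frac{z^2}2+\frac9{1-z}\Big]z\ln z\nonumber\\
&+(12-4z+z^2)\sqrt{z(4-z)}\,\tan^{-1}\sqrt{4/z-1},
\end{align}
which gives $\Lambda(m_{ref}^2/m_W^2)=-0.84$ and $\Lambda(m_{ref}^2/m_Z^2)=-1.25$.

Next we prove the first inequality in eq.~(\ref{two}). We have
\be
d_n=\av{\ln\left[1+\tau(m_n^2-m_c^2)\right]},\qquad \tau=\frac{x}{m_c^2-yx(1-x)m_W^2}.
\ee
If $m_c\leq m_h$, both $d_n$ are non-negative and there is nothing to prove. Otherwise put $A=m_c^2-m_h^2>0$ and $B=m_k^2-m_c^2$. Equation~(\ref{stab}) at $\beta=0$ says that $c_\gamma^2B\geq s_\gamma^2A$. Hence either $B=s_\gamma=0$, which is trivial, or $B>0$ and
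\be
s_\gamma^2d_h+c_\gamma^2d_k\geq s_\gamma^2A\av{\frac{\ln(1-\tau A)}A+\frac{\ln(1+\tau B)}B}.
\label{step}
\ee
The quantity being averaged decreases with $\tau$, so we may replace $\tau$ by the larger value $x/\tilde m^2$, where $\tilde m^2=m_c^2-m_W^2/4$. Put $t=A/\tilde m^2<1$ and $b=B/\tilde m^2$. The right-hand side of eq.~(\ref{step}) is then at least $s_\gamma^2$ times
\be
\av{\ln(1-xt)}+\frac tb\av{\ln(1+xb)} .
\label{last}
\ee
We use $\ln(1+xb)\geq x\ln(1+b)$ and $\ln(1+b)\geq2b/(2+b)$, the second being equivalent to $\ln(1+b)/b\geq1-\frac12\ln(1+b)$. The second term of eq.~(\ref{last}) is therefore at least $t/2-\frac14\ln(1+b)$. For the first term, $\av x=1/2$, $\av{x^2}=3/10$ and $\av{x^n}\leq1/5$ for $n\geq3$, so that
\be
\av{\ln(1-xt)}+\frac t2=-\sum_{n\geq2}\av{x^n}\frac{t^n}n\geq-\frac14\sum_{n\geq1}\frac{t^n}n=\frac14\ln(1-t).
\ee
Thus eq.~(\ref{last}) is at least $-\frac14\ln[(1+b)/(1-t)]=-\mathcal L/4$, as required.

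For the second inequality in eq.~(\ref{two}) it suffices that $\Lambda'(z)\geq1/(z-\frac14)$ for $z\geq3/2$, a range which includes all masses above 100 GeV. Since $D\leq D_0\equiv x+(1-x)z$,
\be
z\Lambda'(z)-1\geq\av{\frac{z(1-x)}{D_0}+\frac{2z(1-x)}{D_0^2}}-1=\av{\frac{(2-x)(1-x)z-x^2}{D_0^2}}.
\ee
We use $D_0\leq z$ in the first term of the numerator and $D_0^2\geq4x(1-x)z$ in the second. With $\av{(2-x)(1-x)}=4/5$ and $\av{x/(1-x)}=2$, the right-hand side is at least $3/(10z)$. Finally, $1/z+3/(10z^2)\geq1/(z-\frac14)$ for $z\geq3/2$, which completes the proof.

\end{document}
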